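# Bowen entropy along arbitrary Følner sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** For actions of amenable groups, the Bowen entropy of the whole space is known to equal the topological entropy along tempered Følner sequences. We determine the relation between the two entropies along every Følner sequence. The possible finite pairs of values are exactly those with $(1-\sigma)h\le h^B\le h$, where $\sigma\in[0,1]$ is an explicit combinatorial invariant of the sequence. In particular, equality holds for all systems if and only if the sequence satisfies the pointwise ergodic theorem for bounded functions. The same sharp bounds hold for fibres and stable sets, which answers a question of He and Zhang.

## 1. Introduction

### Definitions

Throughout, $G$ is a countably infinite amenable group. We fix a Følner sequence $\mathcal F=(F_n)$: the $F_n$ are finite and nonempty, and $|gF_n\triangle F_n|=o(|F_n|)$ for each $g\in G$. Necessarily $|F_n|\to\infty$. A *system* is a continuous action of $G$ on a nonempty compact Hausdorff space $X$.

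Let $\mathcal U$ be a finite open cover of $X$. A *word of shape* $F$ is a family $w=(U_g)_{g\in F}$ of members of $\mathcal U$. We put $|w|=|F|$ and $[w]=\bigcap_{g\in F}g^{-1}U_g$. A family of words *covers* $Z\subset X$ if the sets $[w]$ do. Let $N(\mathcal U^F,Z)$ be the least number of words of shape $F$ covering $Z$, taken to be $1$ if $Z=\emptyset$. The topological entropy is
$$h(X)=\sup_{\mathcal U}\lim_n |F_n|^{-1}\log N(\mathcal U^{F_n},X).$$

Let $h^B(Z,\mathcal U)$ be the infimum of the $s>0$ with the following property: for all $N$ and $\eta>0$, the set $Z$ is covered by countably many words with shapes in $\{F_n:n\ge N\}$ and $\sum_w e^{-s|w|}\le\eta$. The *Bowen entropy* along $\mathcal F$ is $h^B(Z)=\sup_{\mathcal U}h^B(Z,\mathcal U)$, as in [ZC].

We also use two relative entropies. For a factor map $\pi:X\to Y$, put
$$h(X|\pi)=\sup_{\mathcal U}\lim_n|F_n|^{-1}\log\max_y N(\mathcal U^{F_n},\pi^{-1}y).$$
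The topological conditional entropy is
$$h^*(X)=\inf_{\mathcal V}\sup_{\mathcal U}\lim_n|F_n|^{-1}\log\max_vN(\mathcal U^{F_n},[v]),$$
where $v$ ranges over the $\mathcal V$-words of shape $F_n$. By the Ornstein–Weiss lemma [OW], these three limits exist and do not depend on the Følner sequence. If $X$ has a metric $d$, the *$\varepsilon$-stable set* of $x$ is
$$\Gamma_\varepsilon(x)=\{x':d(gx,gx')\le\varepsilon\text{ for all }g\in G\}.$$

### Previous results

The sequence $\mathcal F$ is *tempered* if $|\bigcup_{k<n}F_k^{-1}F_n|\le C|F_n|$ for some $C$ and all $n$. The *growth condition* is
$$|F_n|/\log n\to\infty. \tag{G}$$

- Bowen [B] proved $h^B(X)=h(X)$ for a single map.
- Zheng and Chen [ZC] proved it for amenable groups, along tempered sequences satisfying (G).
- Dou and Zhang [DZ] removed (G) and gave a topological proof. To my knowledge this is the best previous result for the whole space.
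- He and Zhang [HZ, Theorems 1.1 and 1.3] proved, for compact metric systems and tempered sequences satisfying (G), that
$$h(X|\pi)=\sup_y h^B(\pi^{-1}y),\qquad h^*(X)=\lim_{\varepsilon\to0}\sup_xh^B(\Gamma_\varepsilon(x)). \tag{1.1}$$
They report that Dou, Wang and Zhou obtained the first formula independently. They ask whether either hypothesis can be weakened in the second formula, and whether it holds along every Følner sequence [HZ, Question 1.4].

### New results

For a finite set $A\subset G$ and $0<\delta\le1$, put
$$H_\delta(A)=\{g\in G:\ |F_ng\cap A|>\delta|F_n|\text{ for some }n\},\qquad C(\delta)=\sup_{A\neq\emptyset}\frac{|H_\delta(A)|}{|A|}.$$
The $C(\delta)$ are the Tauberian constants of the maximal operator of $\mathcal F$ (compare [HP]). They are nonincreasing in $\delta$, and $C(1)=0$. Define
$$\sigma=\sigma(\mathcal F)=\inf\{\delta\in(0,1]:C(\delta)<\infty\}\in[0,1].$$
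We use the convention $0\cdot\infty=0$.

**Theorem A.** *Let $\mathcal F$ be any Follner sequence in $G$.*

1. *Every system satisfies $(1-\sigma)h(X)\le h^B(X)\le h(X)$.*
2. *If $0<t<\infty$ and $(1-\sigma)t\le a\le t$, then some compact metric system has $h(X)=t$ and $h^B(X)=a$.*
3. *There are subshifts $X\subset\{0,1\}^G$ with $h(X)$ arbitrarily close to $\log2$ and $h^B(X)=(1-\sigma)h(X)$.*

**Theorem B.** *Along any Følner sequence, every factor map and every compact metric system satisfy, respectively,*
$$(1-\sigma)h(X|\pi)\le\sup_yh^B(\pi^{-1}y)\le h(X|\pi),$$
$$(1-\sigma)h^*(X)\le\lim_{\varepsilon\to0}\sup_xh^B(\Gamma_\varepsilon(x))\le h^*(X).$$
*In each line, every pair of finite values allowed by the inequalities occurs.*

**Theorem C.** *For any Følner sequence, the following are equivalent.*

1. *$\sigma=0$.*
2. *$h^B(X)=h(X)$ for every system.*
3. *$h^B(X)=h(X)$ for every subshift of $\{0,1\}^G$.*
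4. *The first formula in (1.1) holds for every factor map.*
5. *The second formula in (1.1) holds for every compact metric system.*
6. *For every probability-preserving action and every bounded measurable $f$, the averages $\mathbb A_nf(x)=|F_n|^{-1}\sum_{g\in F_n}f(gx)$ converge almost everywhere.*

*If (G) holds, they are also equivalent to the Shannon–McMillan–Breiman theorem along $\mathcal F$:*

7. *For every ergodic action and finite partition $\mathcal P$, one has $-|F_n|^{-1}\log\mu(\mathcal P^{F_n}(x))\to h_\mu(\mathcal P)$ almost everywhere, where $\mathcal P^F=\bigvee_{g\in F}g^{-1}\mathcal P$.*

**Theorem D.** *For every $G$ and every $\tau\in[0,1]$, there is an increasing Følner sequence with union $G$ that satisfies (G) and has $\sigma=\tau$.*

Tempered sequences have $\sigma=0$, so these theorems contain the results of [ZC], [DZ] and [HZ] quoted above. Section 6 gives sequences with $\sigma=0$ that are not finite unions of tempered ones. It also shows that along $F_n=[n^2,n^2+n)\subset\mathbb Z$, a binary subshift can have entropy close to $\log 2$ and Bowen entropy zero.

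### Tools and credit

We use the following results, along with Hoeffding's inequality, martingale convergence and the mean ergodic theorem.

- **Shearer's lemma** [AS]. If each point of a finite set $\Phi$ lies in at least $m$ of the subsets $D_i$, then every set $W$ of patterns on $\Phi$ satisfies $(\#W)^m\le\prod_i\#(W|_{D_i})$.
- **Lovász local lemma** [AS]. Suppose finitely many events each have probability at most $q$, and each is mutually independent of all but at most $d$ others. If $eq(d+1)\le1$, then with positive probability none occurs.
- **Lindenstrauss's theorem** [L]. Every Følner sequence has a tempered subsequence, and tempered sequences satisfy Theorem C(6).
- **Variational principle** [OP]. For a compact metric system, $h(X)$ is the supremum of the entropies of its ergodic measures.

Section 2 combines the greedy selection of Córdoba and Fefferman [CF] with the multiscale scheme of [OW] and the coding approach of [B, DZ, HZ]. Lemma 3.2 is in the spirit of decision list compression [LWZ]. The random order in Section 5 is due to Kieffer [K]. The equivalence (1)⇔(6) in Theorem C is of a classical type, and I claim no novelty for it.

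### Stability of $\sigma$

Since $\sum_g|F_ng\cap A|=|F_n||A|$, a single index $n$ contributes at most $|A|/\delta$ points to $H_\delta(A)$. So deleting finitely many terms does not affect whether $C(\delta)$ is finite. It follows that $\sigma$ is also unchanged if each $F_n$ is altered in $o(|F_n|)$ points, because the ratios $|F_ng\cap A|/|F_n|$ then change by $o(1)$, uniformly in $g$ and $A$.

## 2. The inequalities

Let $X$ and $Y$ be systems and let $R\subset Y\times X$ be closed. For $F\subset G$ and $y\in Y$, put
$$R_y^F=\{x\in X:(gy,gx)\in R\text{ for all }g\in F\},$$
and define
$$\bar h(\mathcal U,R)=\limsup_n|F_n|^{-1}\log\max_yN(\mathcal U^{F_n},R_y^{F_n}).$$

**Theorem 2.1.** *For every finite open cover $\mathcal U$ of $X$,*
$$(1-\sigma)\,\bar h(\mathcal U,R)\le\sup_yh^B(R_y^G,\mathcal U)\le\bar h(\mathcal U,R).$$

*Proof.* For the upper bound, cover $R_y^G\subset R_y^{F_n}$ by words of the single shape $F_n$ and let $n\to\infty$.

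For the lower bound we may assume $\sigma<1$. Fix $\delta\in(\sigma,1)$, $s>\sup_yh^B(R^G_y,\mathcal U)$, $\eta>0$, and an integer $r\ge C(\delta)/\eta$.

**Step 1: covers at $r$ scales.** We construct finite symmetric sets $\{1_G\}=K_0\subset K_1\subset\dots\subset K_r$ and finite families of words $\Lambda_j(y)$, for $1\le j\le r$ and $y\in Y$, such that:

- (i) $\Lambda_j(y)$ covers $R_y^{K_j}$, and $\sum_{w\in\Lambda_j(y)}e^{-s|w|}\le\eta/r$;
- (ii) the shape $F$ of each word of $\Lambda_j(y)$ is a term of $\mathcal F$, lies in $K_j$, and satisfies $|K_{j-1}F\setminus F|\le\eta|F|$.

Suppose $K_{j-1}$ is given. For each $y$, the compact set $R_y^G$ has a finite cover by words with $\sum e^{-s|w|}\le\eta/r$. We take their shapes so far out in $\mathcal F$ that the inequality in (ii) holds. Let $O$ be the open set they cover.

By compactness, $R_y^L\subset O$ for some finite $L$. The set $\{y':R^L_{y'}\not\subset O\}$ is the projection of a compact set, so it is closed. Hence the same words cover $R^L_{y'}$ for all $y'$ in a neighbourhood of $y$. Finitely many such neighbourhoods cover $Y$. Assign to each point of $Y$ the family of one of these neighbourhoods containing it. Finally, let $K_j$ contain $K_{j-1}$ and the finitely many sets $L$ and shapes involved.

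**Step 2: selecting tiles.** Let $\Phi=F_n$, with $n$ so large that $\Phi^\circ=\{g:K_rg\subset\Phi\}$ satisfies $|\Phi\setminus\Phi^\circ|\le\eta|\Phi|$. Fix $y\in Y$ and $x\in R_y^\Phi$.

For $g\in\Phi^\circ$ and each $j$ we have $gx\in R_{gy}^{K_j}$. Choose $w_{j,g}\in\Lambda_j(gy)$ with $gx\in[w_{j,g}]$. If its shape is $F$, call $T_{j,g}=Fg$ its *tile*. Note that $T_{j,g}\subset K_jg\subset\Phi$.

We select tiles in stages $j=r,r-1,\dots,1$. Write $A_j$ for the union of the tiles selected at stage $j$, and put
$$B_j=\bigcup_{i>j}A_i,\qquad I_j=\Phi^\circ\setminus K_jB_j.$$
At stage $j$, run through the $g\in I_j$ in some order. Select $T_{j,g}$ if at most $\delta|T_{j,g}|$ of its points lie in tiles already selected at this stage.

Since $K_j$ is symmetric, the tiles considered at stage $j$ miss $B_j$. So the $A_j$ are disjoint subsets of $\Phi$. Each selected tile $T$ adds at least $(1-\delta)|T|$ new points, whence
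$$\sum_{T\text{ selected}}|T|\le\frac{|\Phi|}{1-\delta}. \tag{2.1}$$

Every $g\in I_j$ satisfies $|T_{j,g}\cap A_j|>\delta|T_{j,g}|$, whether or not its tile was selected. Thus $I_j\subset H_\delta(A_j)$. Choose $j$ with $|A_j|\le|\Phi|/r$. For this $j$ we get $|I_j|\le C(\delta)|\Phi|/r\le\eta|\Phi|$.

The points of $\Phi$ lying in no selected tile belong to
$$(\Phi\setminus\Phi^\circ)\cup I_j\cup(K_jB_j\setminus B_j).$$
By (ii) and (2.1), the last set has at most $\eta|\Phi|/(1-\delta)$ points. So at most $3\eta|\Phi|/(1-\delta)$ points of $\Phi$ are uncovered.

**Step 3: counting.** Keep $y$ fixed. Call the set of selected pairs $(g,w_{j,g})$ the *record* of $x$. It is a subset of
$$P=\Big\{(g,w):g\in\Phi,\ w\in\bigcup_j\Lambda_j(gy)\Big\},$$
and by (2.1) its words have total length at most $|\Phi|/(1-\delta)$. By (i), the number of records is therefore at most
$$e^{s|\Phi|/(1-\delta)}\prod_{(g,w)\in P}\big(1+e^{-s|w|}\big)\le\exp\Big(\frac{s|\Phi|}{1-\delta}+\eta|\Phi|\Big).$$

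The record determines the covered part of $\Phi$. For each covered $u$, it also determines a member of $\mathcal U$ containing $ux$. Allowing all members of $\mathcal U$ at the uncovered points gives a cover of $R_y^\Phi$ by words of shape $\Phi$. All bounds are uniform in $y$, so
$$\bar h(\mathcal U,R)\le\frac{s}{1-\delta}+\eta+\frac{3\eta}{1-\delta}\log|\mathcal U|.$$
Let $\eta\to0$, then $\delta\downarrow\sigma$ and $s\downarrow\sup_yh^B(R_y^G,\mathcal U)$. ∎

**Proof of Theorem A(1) and of the inequalities in Theorem B.** For a factor map $\pi$, take $R=\{(\pi x,x):x\in X\}$. Then $R_y^F=\pi^{-1}y$ for all nonempty $F$. Taking the supremum over $\mathcal U$ gives the first line of Theorem B. Theorem A(1) is the case where $Y$ is a point.

For stable sets, take $Y=X$ and $R=R(\varepsilon)=\{(y,x):d(y,x)\le\varepsilon\}$, so that $R_y^G=\Gamma_\varepsilon(y)$. If the members of $\mathcal V$ have diameter at most $\varepsilon$, then for each $\mathcal V$-word $v$ of shape $F$, the set $[v]$ lies in some $R_y^F$. Conversely, if $\mathcal V$ is given and $\varepsilon$ is small, each $R_y^F$ lies in some $[v]$, by the Lebesgue number lemma. Hence
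$$h^*(X)=\lim_{\varepsilon\to0}\sup_{\mathcal U}\bar h(\mathcal U,R(\varepsilon)),$$
and Theorem 2.1 gives the second line. ∎

## 3. Sweeping with few Følner sets

A random set $E\subset G$ is *stationary* if $Eg$ has the same law as $E$ for every $g$. A *$p$-random set* contains each point independently with probability $p$. Put $\beta(b)=2(1+\log b)/b$.

The first lemma is the standard random construction of dominating sets [AS].

**Lemma 3.1.** *Let $K\subset G$ have $b\ge2$ elements. For all large $n$ there is $Z_n\subset K^{-1}F_n$ with $F_n\subset KZ_n$ and $|Z_n|\le\beta(b)|F_n|$.*

*Proof.* Take a $(\log b)/b$-random subset of $K^{-1}F_n$. For each $f\in F_n$, it misses $K^{-1}f$ with probability at most $1/b$. Whenever this happens, add one point of $K^{-1}f$. The resulting set has expected size at most $(|K^{-1}F_n|\log b+|F_n|)/b$, and $|K^{-1}F_n|\le2|F_n|$ for large $n$. ∎

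The second lemma replaces any finite family of sets by a subfamily of controlled size.

**Lemma 3.2.** *Let $(Z_n)_{n\in J}$ be a finite family of subsets of $G$, each of size at most $z$. Let $0<p,\theta<1$ and let $\xi$ be a $p$-random set. There is $J'\subset J$ with $|J'|\le\theta^{-1}p^{-z}$ such that, for every $n\in J$,*
$$\mathbb P(Z_m\subset Z_n\cup\xi\text{ for some }m\in J')\ge1-\theta.$$

*Proof.* Run through $J$ in some order. Let $\mathcal E_n$ be the event that no previously kept $m$ has $Z_m\subset Z_n\cup\xi$. Keep $n$ if $\mathbb P(\mathcal E_n)>\theta$, and let $J'$ be the set of kept indices. The probability bound holds for discarded $n$ by construction, and for kept $n$ by taking $m=n$.

The event $\mathcal E_n$ depends only on $\xi\setminus Z_n$. So for $n\in J'$, the event $\mathcal E_n\cap\{Z_n\subset\xi\}$ has probability at least $\theta p^z$. These events are pairwise disjoint: if $m$ was kept before $n$, then $Z_m\subset\xi$ rules out $\mathcal E_n$. Hence $|J'|\theta p^z\le1$. ∎

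**Proposition 3.3.** *Let $0<\delta<\sigma$, $\varepsilon,\gamma>0$ and $N\in\mathbb N$. There are a finite nonrandom set $I$ of indices $n\ge N$ and a stationary random set $E$ such that:*

- *(a) $\mathbb P(1_G\in E)\le\varepsilon$;*
- *(b) $\sum_{n\in I}e^{-\gamma|F_n|}\le1$;*
- *(c) in every realization, for every $g\in G$ there is $n\in I$ with $|F_ng\cap E|>\delta|F_n|$.*

Property (b) would be automatic under (G). Lemma 3.2 gives it with no growth assumption.

*Proof.* Assume $\varepsilon<1$ and fix $\delta'\in(\delta,\sigma)$. Choose $b$ so large that $p=\varepsilon/(3b)$ satisfies
$$\beta(b)\log(1/p)\le\gamma/2. \tag{3.1}$$
Fix $K\subset G$ with $|K|=b$. After increasing $N$, we may assume that for all $n\ge N$ the set $Z_n$ of Lemma 3.1 exists, and
$$|KK^{-1}F_n\setminus F_n|\le(\delta'-\delta)|F_n|,\qquad e^{-\gamma|F_n|}\le\tfrac12.$$
Put $\theta=\varepsilon/(6|F_N|)$. Choose $\ell_0$ with $\theta^{-1}\sum_{\ell\ge\ell_0}e^{-\gamma\ell/2}\le\frac12$. Then choose $N'\ge N$ with $|F_n|\ge\ell_0$ for all $n\ge N'$.

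**Step 1: a sparse set that usually works.** The tail $(F_n)_{n\ge N'}$ still has $C(\delta')=\infty$. So there are finite nonempty sets $A,Q\subset G$ and a finite set $J$ of indices $n\ge N'$ such that
$$|Q|\ge3\varepsilon^{-1}\log(1/\theta)\,|A|$$
and each $q\in Q$ satisfies $|F_nq\cap A|>\delta'|F_n|$ for some $n\in J$.

Let $\zeta$ be an $\varepsilon/(3|A|)$-random set, and put $E_1=A\zeta$. With probability at least $1-\theta$, the set $\zeta$ contains $q^{-1}$ for some $q\in Q$. In that case
$$|F_n\cap E_1|>\delta'|F_n|\quad\text{for some }n\in J. \tag{3.2}$$

**Step 2: reducing the index set.** Let $\xi$ be a $p$-random set independent of $\zeta$, and put $E_2=E_1\cup K\xi$. Then $\mathbb P(1_G\in E_2)\le2\varepsilon/3$.

For each $\ell$, apply Lemma 3.2 to the sets $Z_n$ with $n\in J$ and $|F_n|=\ell$, taking $z=\beta(b)\ell$. By (3.1), at most $\theta^{-1}e^{\gamma\ell/2}$ of these indices are kept. Let $I_0$ be the set of all kept indices. By the choice of $\ell_0$,
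$$\sum_{m\in I_0}e^{-\gamma|F_m|}\le\tfrac12.$$

Condition on a value of $\zeta$ for which (3.2) holds, and fix such an $n$. With conditional probability at least $1-\theta$, some $m\in I_0$ has $|F_m|=|F_n|$ and $Z_m\subset Z_n\cup\xi$. Then $F_m\subset KZ_m\subset KK^{-1}F_n\cup K\xi$, and so
$$|F_m\setminus E_2|\le|KK^{-1}F_n\setminus F_n|+|F_n\setminus E_1|<(1-\delta)|F_m|.$$
Consequently the random set
$$B=\{g:|F_mg\cap E_2|\le\delta|F_m|\text{ for all }m\in I_0\}$$
satisfies $\mathbb P(1_G\in B)\le2\theta$.

**Step 3: repairing the failures.** Put $E=E_2\cup F_NB$ and $I=I_0\cup\{N\}$. The construction of $B$ and $E$ from $(\zeta,\xi)$ commutes with right translations, so both sets are stationary. We have
$$\mathbb P(1_G\in E)\le2\varepsilon/3+2\theta|F_N|=\varepsilon,$$
which is (a). The sum in (b) is at most $\frac12+\frac12$. For (c), use $n=N$ if $g\in B$, and a suitable index in $I_0$ otherwise. ∎

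## 4. Extremal systems

Let $\Sigma=\{0,\dots,k-1\}$ with $k\ge2$. The group acts on $\Sigma^G$ by $(gx)_u=x_{ug}$. For a subshift $X$, write $X|_F$ for its set of patterns on $F$. Then $h(X)=\lim|F_n|^{-1}\log\#(X|_{F_n})$. We need three elementary facts.

**(F1)** *$h^B(X)$ can be computed using covers by cylinders of shapes $F_n$.* These cylinders are the words of the partition by the symbol at $1_G$. Any other open cover $\mathcal U$ is refined by the cylinders of some finite shape $L\ni1_G$. A cylinder of shape $F_n$ is then covered by $k^{|LF_n\setminus F_n|}=e^{o(|F_n|)}$ $\mathcal U$-words of shape $F_n$.

**(F2)** *Let $\nu$ be a probability measure on $X$ and let $\nu(Z)>0$. Suppose that for all large $n$, each cylinder of shape $F_n$ meeting $Z$ has measure at most $e^{-s|F_n|}$. Then $h^B(X)\ge s$.* Indeed, each cover by cylinders with large indices has $\sum e^{-s|w|}\ge\nu(Z)$.

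**(F3)** *If subshifts $X_j$ decrease to $X$, then $h(X_j)\to h(X)$.* For any subshift $Y$ and finite nonempty $F$, apply Shearer's lemma to the sets $Fg\cap F_n$ with $g\in F^{-1}F_n$. This gives
$$|F|\log\#(Y|_{F_n})\le|F^{-1}F_n|\log\#(Y|_F),$$
and hence $|F|h(Y)\le\log\#(Y|_F)$. By compactness, $X|_F=X_j|_F$ for large $j$. So $\log\#(X|_F)\ge|F|\lim_jh(X_j)$ for every $F$, and the claim follows.

Call a subshift *hereditary* if it is closed under replacing the symbols on any subset of $G$ by $0$.

**Proposition 4.1.** *Let $Y\subset\Sigma^G$ be a hereditary subshift, and let $0<\delta<\sigma$, $\gamma>0$ and $N\in\mathbb N$. There is a hereditary subshift $Y'\subset Y$ with $h(Y')\ge h(Y)-\gamma$ that is covered by finitely many cylinders $w$, with shapes in $\{F_n:n\ge N\}$, such that*
$$\sum_w e^{-s|w|}\le1,\qquad s=(1-\delta)h(Y)+5\gamma.$$

*Proof.* Write $h=h(Y)$.

**Step 1: counting patterns with many zeros.** The entropy limit is the same along all Følner sequences. So there are a finite symmetric set $L\ni1_G$ and $\eta>0$ such that $\log\#(Y|_D)\le(h+\gamma)|D|$ whenever $|LD\setminus D|\le\eta|D|$. With $M=\eta^{-1}\log k$, it follows that for every finite $D$,
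$$\log\#(Y|_D)\le(h+\gamma)|D|+M|LD\setminus D|. \tag{4.1}$$

Fix an integer $r\ge M/\gamma$ and a finite set $K$ with $|K|\ge2$ and $\beta(|K|)\le\gamma$. Increase $N$ so that, for $n\ge N$, the set $Z_n$ of Lemma 3.1 exists for this $K$, and $M|LF_n\setminus F_n|\le\gamma|F_n|$.

We claim that for all $n\ge N$ and $V\subset G$,
$$\#\{y|_{F_n}:y\in Y,\ y=0\text{ on }L^rV\}\le\exp\big(h|F_n\setminus V|+3\gamma|F_n|\big). \tag{4.2}$$
Choose $1\le i\le r$ such that $L^iV\setminus L^{i-1}V$ contains at most $|F_n|/r$ points of $F_n$. Put $D=F_n\setminus L^iV$. The patterns in (4.2) are determined by their restrictions to $D$, and $D\subset F_n\setminus V$. Since $L$ is symmetric, $LD$ misses $L^{i-1}V$. Therefore
$$|LD\setminus D|\le|LF_n\setminus F_n|+|F_n|/r,$$
and (4.1) gives (4.2).

**Step 2: the subshift.** Put $S=L^rKK^{-1}$. Take $I$ and $E$ from Proposition 3.3, with $\varepsilon=\gamma/(|S|\log k)$. Let $Y'$ consist of the $y\in Y$ such that, for every $g\in G$, some $n\in I$ satisfies
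$$\#\{f\in F_n:y=0\text{ on }Sfg\}>\delta|F_n|.$$
For each $g$ this condition involves finitely many coordinates, so $Y'$ is closed. It is invariant and hereditary, and it contains the zero configuration.

**Step 3: its entropy.** Let $\Phi\subset G$ be finite. By Proposition 3.3(a), the expected size of $\Phi\cap SE$ is at most $\gamma|\Phi|/\log k$. Fix a realization of $E$ for which the size is at most this bound.

By Proposition 3.3(c), setting any $y\in Y$ to zero on $SE$ produces a point of $Y'$. The induced map $Y|_\Phi\to Y'|_\Phi$ is at most $e^{\gamma|\Phi|}$-to-one. Hence $h(Y')\ge h-\gamma$.

**Step 4: the cover.** Let $y\in Y'$. Taking $g=1_G$, we find $n\in I$ such that $P=\{f\in F_n:y=0\text{ on }Sf\}$ has more than $\delta|F_n|$ elements. Put $W=Z_n\cap K^{-1}P$ and $V=KW$. Since $F_n\subset KZ_n$,
$$P\subset V\subset KK^{-1}P.$$
So $y$ vanishes on $L^rV\subset SP$, and $|F_n\setminus V|\le(1-\delta)|F_n|$.

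For a given $n$, there are at most $2^{|Z_n|}\le e^{\gamma|F_n|}$ possible sets $W$. By (4.2), the points $y$ assigned to $n$ therefore lie in at most $\exp(((1-\delta)h+4\gamma)|F_n|)$ cylinders of shape $F_n$. Altogether,
$$\sum_we^{-s|w|}\le\sum_{n\in I}e^{-\gamma|F_n|}\le1. \qquad∎$$

**Theorem 4.2.** *For every hereditary subshift $Y$ and every $\varepsilon>0$, there is a subshift $X\subset Y$ with $h(X)\ge h(Y)-\varepsilon$ and $h^B(X)=(1-\sigma)h(X)$.*

*Proof.* If $\sigma=0$, take $X=Y$ and use Theorem A(1). Otherwise choose $\delta_j\in(0,\sigma)$ tending to $\sigma$, and put $\gamma_j=2^{-j}\varepsilon$.

Let $X_0=Y$. Obtain $X_j$ from $X_{j-1}$ by Proposition 4.1, with parameters $\delta_j$, $\gamma_j$ and $N=j$. Put $X=\bigcap_jX_j$. By (F3), $h(X)=\lim_j h(X_j)\ge h(Y)-\varepsilon$. In particular,
$$s_j:=(1-\delta_j)h(X_{j-1})+5\gamma_j\longrightarrow(1-\sigma)h(X).$$
Let $s>(1-\sigma)h(X)$. For large $j$, the cover of $X_j\supset X$ satisfies
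$$\sum_we^{-s|w|}\le\exp\Big(-(s-s_j)\min_{n\ge j}|F_n|\Big),$$
and the right side tends to $0$. By (F1), $h^B(X)\le(1-\sigma)h(X)$. Theorem A(1) gives equality. ∎

Taking $Y=\{0,1\}^G$ proves **Theorem A(3)**. To realize all pairs, we also need systems near the upper bound.

**Lemma 4.3.** *If $0<u<v$, there is a hereditary subshift $Y$ over some finite alphabet with $u<h^B(Y)\le h(Y)<v$.*

*Proof.* Fix $u<u'<v'<v$, and put $\alpha=u'/\log k$ and $\alpha'=v'/\log k$. Take $k$ so large that $\alpha'<1/2$ and $\operatorname{Ent}(\alpha')<v-v'$, where $\operatorname{Ent}$ is the binary entropy function.

Let $|K|=b$ and consider an $(\alpha+\alpha')/2$-random set $S$. By Hoeffding's inequality, the event $|S\cap Kg|\notin[\alpha b,\alpha'b]$ has probability at most $2e^{-b(\alpha'-\alpha)^2/2}$. It is mutually independent of all but at most $b^2$ of the other such events. For large $b$, the local lemma and compactness give a set $S$ with
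$$\alpha b\le|S\cap Kg|\le\alpha'b\quad\text{for all }g\in G.$$

Let $Y\subset\Sigma^G$ consist of the configurations with at most $\alpha'b$ nonzero symbols on each $Kg$. This is a hereditary subshift. Uniformly in $T\subset G$,
$$\frac1b\sum_{g\in F_n}|T\cap Kg|=\frac1b\sum_{c\in K}|T\cap cF_n|=|T\cap F_n|+o(|F_n|).$$
So points of $Y$ have at most $(\alpha'+o(1))|F_n|$ nonzero symbols on $F_n$. Hence $h(Y)\le\operatorname{Ent}(\alpha')+\alpha'\log k<v$.

The same identity gives $|S\cap F_n|\ge(\alpha-o(1))|F_n|$. Put independent uniform symbols on $S$ and zeros elsewhere. This defines a measure on $Y$ that gives each cylinder of shape $F_n$ mass at most $e^{-(u'-o(1))|F_n|}$. By (F2), $h^B(Y)\ge u'$. ∎

**Proof of Theorem A(2) and of sharpness in Theorem B.** Let $0<t<\infty$ and $(1-\sigma)t\le a\le t$. Lemma 4.3 and Theorem 4.2 give a sequence of subshifts with $h<t$, $h\to t$ and $h^B=(1-\sigma)h$. If $a>0$, Lemma 4.3 gives a second sequence with $h^B\le h<a$ and $h^B\to a$.

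List all these subshifts as $X_1,X_2,\dots$, repeating each infinitely often. Let $X$ be the one-point compactification of their disjoint union, with $G$ fixing the added point. It is a compact metrizable system.

In any open cover of $X$, one member contains the invariant set formed by the added point and all but finitely many $X_m$. That invariant set is covered by a single word of each shape. Also, every open cover of $X_m$ extends to one of $X$. It follows that
$$h(X)=\sup_mh(X_m)=t,\qquad h^B(X)=\sup_mh^B(X_m)=a.$$
This proves Theorem A(2). Mapping $X$ to a point gives sharpness in the first line of Theorem B.

Each listed subshift has invariant copies of arbitrarily small diameter in $X$. So it has a copy inside a member of any given open cover, and a copy inside an $\varepsilon$-stable set for any given $\varepsilon$. Hence $h^*(X)=t$, and $\sup_xh^B(\Gamma_\varepsilon(x))=a$ for every $\varepsilon>0$. Finally, the one-point system realizes the pair $(0,0)$. ∎

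## 5. Proof of Theorem C

Theorems A and B show that (1)–(5) are equivalent.

**(1)⇒(6).** We first use Calderón's transference argument. Let $E$ be measurable, and put
$$E^*=\Big\{\max_{n\le N}\mathbb A_n\mathbf 1_E>\delta\Big\},\qquad K=\bigcup_{n\le N}F_n.$$
For every point $x$ and finite $\Phi\subset G$,
$$\{g\in\Phi:gx\in E^*\}\subset H_\delta(\{g\in K\Phi:gx\in E\}).$$
Taking cardinalities and integrating gives $|\Phi|\mu(E^*)\le C(\delta)|K\Phi|\mu(E)$. Let $\Phi$ run through $\mathcal F$, and then let $N\to\infty$. We obtain
$$\mu\Big(\sup_n\mathbb A_n\mathbf 1_E>\delta\Big)\le C(\delta)\mu(E). \tag{5.1}$$

It suffices to treat $f$ with $|f|\le1$ and zero conditional expectation on the invariant sets. By the mean ergodic theorem, the sets $E_m=\{|\mathbb A_mf|>\delta\}$ have measure tending to $0$. For fixed $m$, the Følner property gives $\|\mathbb A_n\mathbb A_mf-\mathbb A_nf\|_\infty\to0$. Since $|\mathbb A_mf|\le\delta+\mathbf 1_{E_m}$, inequality (5.1) yields
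$$\mu\Big(\limsup_n|\mathbb A_nf|>2\delta\Big)\le C(\delta)\mu(E_m)\xrightarrow[m\to\infty]{}0.$$
This holds for every $\delta\in(0,1)$, so $\mathbb A_nf\to0$ almost everywhere.

**(6)⇒(1).** Suppose $0<\delta<\sigma$. For $j\ge1$, take independent random sets $E^{(j)}$ from Proposition 3.3, with $N=j$, $\gamma=1$ and $\varepsilon=2^{-j-1}\delta$. The indicator of $\bigcup_jE^{(j)}$ has a shift-invariant law $\mu$ on $\{0,1\}^G$.

The function $f(x)=x_{1_G}$ has $\int f\,d\mu\le\delta/2$, while $\limsup_n\mathbb A_nf\ge\delta$ almost everywhere. By bounded convergence, $\mathbb A_nf$ cannot converge almost everywhere.

**(7)⇒(3).** Let $X$ be a subshift and let $0<s<h(X)$. By the variational principle, some ergodic $\mu$ on $X$ has entropy greater than $s$. Apply (7) to the generating partition by the symbol at $1_G$. For some $N$, the set
$$\{x:\mu([x|_{F_n}])\le e^{-s|F_n|}\text{ for all }n\ge N\}$$
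has positive measure. By (F2), $h^B(X)\ge s$.

**(6) and (G) ⇒ (7).** Passing to the process generated by $\mathcal P$, we may assume that $\mu$ is an ergodic measure on $\Sigma^G$, with $|\Sigma|=k$. Put $I_F(x)=-\log\mu([x|_F])$, and write $S_F\varphi=\sum_{g\in F}\varphi\circ g$.

Let $\omega=(\omega_g)_{g\in G}$ be independent uniform labels in $[0,1]$, with law $\lambda$. The diagonal shift is ergodic for $\mu\times\lambda$, because $\lambda$ is mixing. Unmarked integrals below are over $\mu\times\lambda$.

For finite $K\subset G$, let
$$p_K(a\mid x,\omega)=\mu\big(x_{1_G}=a\ \big|\ x_u:u\in K,\ \omega_u<\omega_{1_G}\big),$$
using the uniform distribution when the conditioning pattern is null. Let $p_G$ be the martingale limit as $K\uparrow G$. For $0<\eta<1$, define the nonnegative functions
$$J=-\log p_G(x_{1_G}\mid x,\omega),\qquad J'=-\log\big((1-\eta)p_K(x_{1_G}\mid x,\omega)+\eta/k\big).$$
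The function $J'$ is bounded. Conditional entropy is continuous along increasing σ-algebras. So for any $\varepsilon>0$ we can choose $K$ and $\eta$ with $\int J'\le\int J+\varepsilon$.

For finite $F$, put $F^\circ=\{g\in F:Kg\subset F\}$. We claim that
$$\int e^{S_FJ-I_F}\le1,\qquad\int e^{I_F-S_FJ'-|F\setminus F^\circ|\log k}\le1. \tag{5.2}$$
Fix a typical $\omega$, and list $F$ as $g_1,\dots,g_m$ in order of increasing label.

For the first inequality, fix $w\in\Sigma^F$, and let $\mathcal B_i$ be generated by the $x_u$ with $\omega_u<\omega_{g_i}$. By invariance of $\mu$,
$$M_i:=\mathbf 1_{\{x_{g_i}=w_{g_i}\}}e^{J(g_ix,g_i\omega)}=\frac{\mathbf 1_{\{x_{g_i}=w_{g_i}\}}}{\mu(x_{g_i}=w_{g_i}\mid\mathcal B_i)},$$
with $0/0=0$. Thus $\mathbb E_\mu(M_i\mid\mathcal B_i)\le1$, and $M_1,\dots,M_{i-1}$ are $\mathcal B_i$-measurable. Successive conditioning gives $\int_{[w]}e^{S_FJ}\,d\mu\le1$. Multiply by $\mu([w])$, sum over $w$, and integrate over $\omega$.

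For the second inequality, note that $k^{-|F\setminus F^\circ|}e^{-S_{F^\circ}J'}$ depends only on $x|_F$. It is a probability distribution $\nu$ on $\Sigma^F$: choose the symbols in the order $g_1,\dots,g_m$, using the kernel defining $J'$ on $F^\circ$ and the uniform distribution elsewhere. Hence $\int e^{I_F}\nu(x|_F)\,d\mu\le1$. Since $J'\ge0$, this proves (5.2).

Jensen's inequality applied to (5.2) gives $\int J\le h_\mu(\mathcal P)\le\int J'$. So $\int J=h_\mu(\mathcal P)$.

By (G), $\sum_ne^{-\gamma|F_n|}<\infty$ for every $\gamma>0$. Markov's inequality and the Borel–Cantelli lemma, applied to (5.2), give almost surely
$$\mathbb A_nJ-o(1)\le\frac{I_{F_n}}{|F_n|}\le\mathbb A_nJ'+o(1).$$
By (6) and the mean ergodic theorem, the averages of the bounded functions $J'$ and $\min(J,M)$, $M\in\mathbb N$, converge almost surely to their integrals. Letting $M\to\infty$ and $\varepsilon\to0$ proves (7). ∎

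## 6. Examples and proof of Theorem D

**Tempered sequences** have $\sigma=0$, by Lindenstrauss's theorem and Theorem C.

**Boxes.** Let $\mathcal F$ be any sequence of axis-parallel boxes in $\mathbb Z^d$ that contain $0$ and whose side lengths all tend to infinity. Its maximal operator is dominated by a composition of $d$ one-dimensional Hardy–Littlewood operators, so it is bounded on $\ell^2$. Thus $C(\delta)=O(\delta^{-2})$ and $\sigma=0$.

For example, list the boxes
$$[0,2^i)\times[0,2^{3m-i}),\qquad m\le i\le2m,\quad m=1,2,\dots.$$
For fixed $m$, these $m+1$ boxes have equal size and pairwise disjoint right halves. In a tempered sequence, by contrast, the union of finitely many terms has size at most $C+1$ times that of the largest of them. So this sequence is not a finite union of tempered sequences, even after reordering it and altering each term in $o(|F_n|)$ points.

**Moving intervals.** Let $F_n=[n^2,n^2+n)\subset\mathbb Z$ and $A=[0,2m)$. For $m/2\le n\le m$, every $g\in[-n^2,-n^2+m)$ satisfies $F_n+g\subset A$. These ranges of $g$ are disjoint, so $|H_\delta(A)|\ge m^2/2$ for every $\delta<1$. Thus $\sigma=1$.

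Along this sequence, Theorem A(3) gives binary subshifts with entropy close to $\log2$ and Bowen entropy zero. By Theorem B, both formulas in (1.1) fail as well. This answers [HZ, Question 1.4] negatively, and Theorem C identifies exactly the sequences for which the formulas hold.

**Proof of Theorem D.** Take disjoint unions of suitable numbers of right translates of the terms of a Følner sequence. This gives Følner sequences $(\Phi_n)$ and $(\Psi_n)$ with
$$|\Phi_n|/\ell_n\to\tau,\qquad\text{where }\ell_n=|\Phi_n|+|\Psi_n|.$$
Passing to a subsequence, we may assume that $(\Psi_n)$ is tempered and that $n+\ell_1+\dots+\ell_{n-1}=o(\ell_n)$.

Split $\mathbb N$ into consecutive blocks $J_m$ of length $m$. Put $U_m=\bigcup_{n\in J_m}\Phi_n$, and choose a finite nonempty $Q_m$ with $|U_mQ_m|\le2|Q_m|$. Since $G$ is infinite, we can choose $g_n$, for $n\in J_m$, so that the sets $g_n^{-1}Q_m$ are pairwise disjoint and $\Phi_ng_n\cap\Psi_n=\emptyset$. Consider the Følner sequence $F_n'=\Phi_ng_n\cup\Psi_n$.

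Let $\delta<\tau$. For $n\in J_m$ and $g\in g_n^{-1}Q_m$ we have $\Phi_ng_ng\subset U_mQ_m$. So $|H_\delta(U_mQ_m)|\ge m|Q_m|$ for large $m$, and $C(\delta)=\infty$.

Let $\delta>\tau$. For large $n$, the inequality $|F_n'g\cap A|>\delta\ell_n$ forces $|\Psi_ng\cap A|>\frac{\delta-\tau}{2}|\Psi_n|$. Since $(\Psi_n)$ has $\sigma=0$, it follows that $C(\delta)<\infty$.

Thus $(F_n')$ has $\sigma=\tau$. Finally, enumerate $G=\{a_1,a_2,\dots\}$ and put
$$F_n=\{a_1,\dots,a_n\}\cup F_1'\cup\dots\cup F_n'.$$
Then $|F_n\triangle F_n'|=o(\ell_n)$, so $(F_n)$ is a Følner sequence with $\sigma=\tau$. It is increasing, it exhausts $G$, and it satisfies (G) because $|F_n|\ge n$. ∎

**Hausdorff dimension.** An increasing Følner sequence with union $G$ defines a metric on $\Sigma^G$: distinct points are at distance $e^{-|F_n|}$, where $n$ is the largest index such that they agree on $F_n$ (with $F_0=\emptyset$). As observed in [DZ], the Hausdorff dimension of a subshift in this metric is its Bowen entropy. So Hausdorff dimension equals entropy for all subshifts if and only if $\sigma=0$. By Theorems A and D, every $G$ admits such a metric in which some subshift of positive entropy has dimension zero.
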